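\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\cyc}{\mathrm{cyc}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
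\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The $\fM_H(G)$-conjecture for signed Selmer groups]{Failure of the $\fM_H(G)$-conjecture for signed Selmer groups of supersingular elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the $\fM_H(G)$-conjecture for plus and minus Selmer groups of elliptic curves over $\Z_p^d$-extensions, for every $d\geq 2$ and every odd prime $p\not\equiv 7 \bmod 8$. We first construct supersingular curves over CM fields whose cyclotomic plus and minus Selmer groups are not cofinitely generated over $\Z_p$. We then prove in general that, after a cyclic base change of degree $p$, all signed Selmer groups are cotorsion with vanishing $\mu$-invariant over a suitable $\Z_p^2$-extension.
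\end{abstract}

\maketitle

{\it\small \tableofcontents\par}

\section*{Introduction}

A basic problem in Iwasawa theory is to compare a Selmer group over a large $p$-adic Lie extension with the Selmer group over the cyclotomic $\Z_p$-extension. For elliptic curves with ordinary reduction, the $\fM_H(G)$-conjecture of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV} is a statement of this kind. Roughly speaking, it asserts that the two $\mu$-invariants agree (see \cite{CS12}). This paper is about the counterpart of that conjecture at supersingular primes.

Let us fix some notation. The letter $p$ always denotes an odd prime. We consider an elliptic curve $E$ over a number field $F$ subject to the following condition.
\begin{itemize}
\item[(SS)] The prime $p$ splits completely in $F$, and at each prime $v\mid p$ the curve $E$ has good supersingular reduction with $a_v=0$.
\end{itemize}
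Let $F^{\cyc}$ be the cyclotomic $\Z_p$-extension of $F$, and let $F_\infty\supset F^{\cyc}$ be a $\Z_p^d$-extension of $F$. Put
\[
G=\Gal(F_\infty/F),\qquad H=\Gal(F_\infty/F^{\cyc}),\qquad \Gamma=G/H.
\]
To each family of signs $s=(s_v)_{v\mid p}$ is attached a signed Selmer group over $F_\infty$, whose Pontryagin dual we denote by $X^s(E/F_\infty)$. We write $X^+$ or $X^-$ when all the signs are equal.

These groups were introduced by Kobayashi \cite{Kob03} for $\Q^{\cyc}$, and were generalized by Kim \cite{Kim14}, Kitajima--Otsuki \cite{KO18} and Lei--Lim \cite{LL21}. The $\fM_H(G)$-conjecture was carried over to signed Selmer groups by Lei--Zerbes \cite{LZ12} and, in a setting which includes ours, by Lei--Lim \cite[\S 4]{LL21}. See also \cite{KMS26}. Under (SS) it reads as follows.

\begin{conj}[signed $\fM_H(G)$-conjecture]
For $X=X^s(E/F_\infty)$, the quotient $X/X[p^\infty]$ is finitely generated over $\Z_p[[H]]$.
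\end{conj}

By descent and Nakayama's lemma, the conjecture holds if $X^s(E/F^{\cyc})$ is finitely generated over $\Z_p$. For $F=\Q$ this finite generation is expected always to hold \cite[Conjecture 6.3]{Pol03}, and for a given curve a proof for all but finitely many $p$ has recently appeared \cite{Pre26}. In the ordinary case, isogenies of degree $p$ produce positive $\mu$-invariants (see \cite[\S 5]{Gre99}, \cite{Dri02}). No such isogenies exist under (SS), because $E[p]$ is irreducible even locally. Nevertheless, we shall prove the following.

\begin{thm}\label{thm:main}
Suppose $p\not\equiv 7\bmod 8$. Then there exist an elliptic curve $E/F$ satisfying {\rm (SS)} and a $\Z_p^2$-extension $F_\infty/F$ containing $F^{\cyc}$ such that the following hold for both signs.
\begin{enumerate}
\item $X^\pm(E/F^{\cyc})$ is not finitely generated over $\Z_p$.
\item $X^\pm(E/F_\infty)$ is a torsion $\Z_p[[G]]$-module with $\mu$-invariant zero.
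\item $X^\pm(E/F_\infty)/X^\pm(E/F_\infty)[p^\infty]$ is not finitely generated over $\Z_p[[H]]$.
\end{enumerate}
In particular, the signed $\fM_H(G)$-conjecture is false.
\end{thm}

This is a combination of two independent results. The first concerns the cyclotomic tower.

\begin{thm}\label{thm:cyc}
Suppose $p\not\equiv 7\bmod 8$. Then there exist CM fields $k$ of arbitrarily large degree and elliptic curves $E/k$ satisfying {\rm (SS)}, with $p\nmid [k(E[p]):k]$, such that
\[
\rank_{\F_p[[\Gamma]]}\bigl(X^s(E/k^{\cyc})/p\bigr)\ \geq\ \tfrac12\,\sharp\{\,v\mid p \ :\ s_v=s_{\bar v}\,\}
\]
for every $s$. Here $\bar v$ is the complex conjugate of $v$.
\end{thm}

Thus $X^\pm(E/k^{\cyc})$ is either non-torsion, contrary to the standard conjecture, or has $\mu$-invariant at least $[k:\Q]/2$. The second result is a positive one, and for $p\geq 5$ it applies to every curve satisfying (SS) over a totally imaginary field.

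\begin{thm}\label{thm:gen}
Let $k$ be totally imaginary and let $E/k$ satisfy {\rm (SS)}. If $p=3$, assume that $3\nmid [k(E[3]):k]$. Then there exist a cyclic extension $F/k$ of degree $p$, in which the primes above $p$ split, and a $\Z_p^2$-extension $F_\infty/F$ containing $F^{\cyc}$, such that for every $s$ the module $X^s(E/F_\infty)$ is torsion over $\Z_p[[G]]$ with $\mu$-invariant zero.
\end{thm}

Section \ref{sec:1} contains the definitions, together with the proof that (1) and (2) of Theorem \ref{thm:main} imply (3).

In Section \ref{sec:2} we prove Theorem \ref{thm:cyc}. We arrange that $E[p]$ descends to the maximal real subfield of $k$ in such a way that every complex conjugation acts by $-1$. The global cohomology of the descended module is then twice as large as the signed conditions can cut down.

Section \ref{sec:3} contains the proof of Theorem \ref{thm:gen}. A Selmer group modulo $p$ can be controlled in tamely ramified extensions by means of Chebotarev's theorem, but a $\Z_p$-extension has no tame ramification. We therefore use two tame characters $\chi$ and $\psi$ of order $p$. The field $F$ cut out by $\chi$ absorbs the ramification of $\psi$, and over $F$ the character $\psi$ lifts to a $\Z_p$-extension. At the same time $\psi$ deforms the Selmer group non-degenerately to first order, while $\chi$ has no effect to first order. Theorem \ref{thm:main} and its extension to all $d\geq2$ are deduced at the end of that section.

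In Section \ref{sec:4} we show that for $p=3$ the curve can be defined over an imaginary quadratic field.

\begin{rem}
Several of our tools come from earlier work. Bounding a $\mu$-invariant from below by an Euler characteristic is an argument of Greenberg \cite[\S 5]{Gre99}. The use of Moret-Bailly's theorem to realize a residual representation is due to Taylor \cite{Tay02}, and Calegari \cite{Cal12} applied it in the study of even representations. Primes with vanishing local cohomology and transverse local conditions are taken from Mazur--Rubin \cite{MR18}, \cite{MR04}. The forms $B_\xi$ in Section \ref{sec:3} are a cochain version of the Mazur--Tate height pairings \cite{MT83}, and we govern them by central extensions much as Smith \cite{Smi16} governs Cassels--Tate pairings. Adding auxiliary primes two at a time is a device found in \cite{KLR05}.
\end{rem}

\begin{rem}
We make no claim against the conjecture for curves defined over $\Q$, and we do not prove that the modules in Theorem \ref{thm:cyc} are torsion. The hypothesis $p\not\equiv 7\bmod 8$ enters only through Lemma \ref{lem:sympl}.
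\end{rem}


\section{Ingredients for the main result}\label{sec:1}

We write $G_K$ for the absolute Galois group of a field $K$, and $(-)^\vee$ for the Pontryagin dual. The group $\mu_p$ is written additively.

\subsection{The local conditions}

Let $\EE$ be the set of elliptic curves over $\Q_p$ having good reduction with $a_p=0$. Let $\KK$ be the maximal abelian pro-$p$ extension of $\Q_p$. It is the compositum of $\Q_p^{\cyc}$ and the unramified $\Z_p$-extension. We denote by $\KK_{m,n}$ the compositum of the $m$-th unramified layer and the $n$-th cyclotomic layer.

Let $E\in\EE$, with formal group $\hE$. By \cite[Proposition 12]{Ser72}, the inertia group acts on $E[p]$ through a full non-split Cartan subgroup, and the image of $G_{\Q_p}$ is the normalizer of that subgroup. So this image has order $2(p^2-1)$ and contains $-1$, the module $E[p]$ is absolutely irreducible, and $E(\KK)[p]=0$.

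\begin{defn}
The group $\hE^+(\KK_{m,n})$, resp.\ $\hE^-(\KK_{m,n})$, consists of the points of $\hE(\KK_{m,n})$ whose trace to $\KK_{m,l+1}$ lies in $\hE(\KK_{m,l})$ for all even, resp.\ odd, $l$ with $0\leq l<n$. For $\Q_p^{\cyc}\subset K\subset\KK$, let $\hE^\pm(K)$ be the union of these groups over all $\KK_{m,n}\subset K$. We regard $\hE^\pm(K)\otimes\Q_p/\Z_p$ as a subgroup of $H^1(K,E[p^\infty])$ by the Kummer map, and we let
\[
\LL^\pm(K)\subset H^1(K,E[p])=H^1(K,E[p^\infty])[p]
\]
be its $p$-torsion subgroup.
\end{defn}

We need the following known facts.

\begin{prop}\label{prop:local}
Let $E\in\EE$.
\begin{enumerate}
\item The duals of $\hE^\pm(\Q_p^{\cyc})\otimes\Q_p/\Z_p$ and of the quotient of $H^1(\Q_p^{\cyc},E[p^\infty])$ by this subgroup are free of rank one over $\Z_p[[\Gal(\Q_p^{\cyc}/\Q_p)]]$.
\item The $\Gal(\KK/\Q_p^{\cyc})$-invariants of $\hE^\pm(\KK)\otimes\Q_p/\Z_p$ are $\hE^\pm(\Q_p^{\cyc})\otimes\Q_p/\Z_p$.
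\item The formal groups of any two curves in $\EE$ are isomorphic over $\Z_p$.
\end{enumerate}
\end{prop}

For (1) see \cite[Theorem 6.2]{Kob03} and \cite[\S 3]{KO18}, and for (2) see \cite[\S 3.2]{LL21}. Assertion (3) is due to Honda \cite{Hon70}; see also \cite[\S 8]{Kob03}.

\begin{lem}\label{lem:control}
Let $\Q_p^{\cyc}\subset K\subset \KK$. If $z\in H^1(\Q_p,E[p])$ restricts to an element of $\LL^\pm(K)$, then $z$ lies in the Kummer image of $E(\Q_p)/p$.
\end{lem}

\begin{proof}
Since $E(\KK)[p]=0$, we may regard all the groups involved as subgroups of $H^1(\KK,E[p^\infty])$. By Proposition \ref{prop:local}(1) and (2), the $\Gal(\KK/\Q_p)$-invariants of $\hE^\pm(\KK)\otimes\Q_p/\Z_p$ form a group isomorphic to $\Q_p/\Z_p$. This group contains $\hE(\Q_p)\otimes\Q_p/\Z_p=E(\Q_p)\otimes\Q_p/\Z_p\simeq \Q_p/\Z_p$, so the two coincide. Now $z$ is a $p$-torsion element of it.
\end{proof}

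The next lemma says that $\LL^\pm$ depends only on the Galois module $E[p]$ (compare \cite{Kim09}).

\begin{lem}\label{lem:intrinsic}
Let $E,E'\in\EE$. Every $G_{\Q_p}$-isomorphism $E[p]\simeq E'[p]$ identifies the subgroups $\LL^\pm(\Q_p^{\cyc})$ attached to $E$ and to $E'$.
\end{lem}

\begin{proof}
The subgroup is defined in terms of the formal group alone, so the assertion holds for the isomorphism induced by Proposition \ref{prop:local}(3). By absolute irreducibility, any other isomorphism is a scalar multiple of that one.
\end{proof}

\subsection{Definition of $X^s(E/F_\infty)$}

Let $E/F$ satisfy (SS), and let $F_\infty\supset F^{\cyc}$ be a $\Z_p^d$-extension of $F$ with $d\geq1$. For $w\mid p$ we have $\Q_p^{\cyc}\subset F_{\infty,w}\subset\KK$.

\begin{defn}
The group $\Sel^s(E/F_\infty)$ consists of the classes in $H^1(F_\infty,E[p^\infty])$ which are trivial at every place $w\nmid p$ and lie in $\hE^{s_v}(F_{\infty,w})\otimes\Q_p/\Z_p$ at every $w\mid v\mid p$. We put $X^s(E/F_\infty)=\Sel^s(E/F_\infty)^\vee$.
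\end{defn}

This is the finitely generated $\Z_p[[G]]$-module studied in \cite[\S 4]{LL21}. The hypotheses (S1)--(S3) of that paper follow from (SS). Its hypothesis (S4) asks that $F_\infty/F^{\cyc}$ be unramified above $p$, which holds because $F_{\infty,w}\subset\KK$.

When $F$ is replaced by a finite extension in which $p$ splits completely, each prime inherits the sign of the prime below it. Since $E(\KK)[p]=0$, the restriction maps on signed Selmer groups obtained by enlarging $F$ in this way, or by enlarging $F_\infty$, are injective.

\subsection{A criterion for failure}

We use the following theorem of Lei and Lim. It is stated here under (SS), so that there are no primes of multiplicative reduction above $p$.

\begin{thm}[{\cite[Theorem 1.1]{LL21}}]\label{thm:LL}
Suppose that $X^s(E/F^{\cyc})$ is torsion over $\Z_p[[\Gamma]]$. Then the modules $H_i(H,X^s(E/F_\infty))$ are torsion over $\Z_p[[\Gamma]]$, and the alternating product of their characteristic power series equals, up to a unit, the characteristic power series of $X^s(E/F^{\cyc})$.
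\end{thm}

\begin{prop}\label{prop:criterion}
Let $G\simeq\Z_p^2$ and put $X=X^s(E/F_\infty)$. Suppose that $X$ is torsion with $\mu$-invariant zero, and that $X/X[p^\infty]$ is finitely generated over $\Z_p[[H]]$. Then $X^s(E/F^{\cyc})$ is finitely generated over $\Z_p$.
\end{prop}

\begin{proof}
Let $\sigma$ be a topological generator of $H$, and put $X'=X/X[p^\infty]$. As $X'_H$ is finitely generated over $\Z_p$, the module $X_H$ is torsion over $\Z_p[[\Gamma]]$. So is its quotient $X^s(E/F^{\cyc})$.

Consider the prime ideal $\fP=(p,\sigma-1)$ of $\Z_p[[G]]$, which has height two. The module $X'/\fP X'$ is finite and $\Z_p[[G]]/\fP=\F_p[[\Gamma]]$, so $X'_\fP=0$ by Nakayama's lemma. Hence $X_\fP$ is killed by a power of $p$. The first hypothesis says that $X_{(p)}=0$. It follows that $X_\fP$ has finite length, and therefore the kernel and the cokernel of $\sigma-1$ on $X_\fP$ have the same length. These lengths are the $\mu$-invariants of $H_1(H,X)$ and $H_0(H,X)$. By Theorem \ref{thm:LL}, the $\mu$-invariant of $X^s(E/F^{\cyc})$ is zero.
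\end{proof}


\section{Proof of main result (I)}\label{sec:2}

The goal of this section is Theorem \ref{thm:cyc}. We assume $p\not\equiv7\bmod 8$. We fix a curve $E_0\in\EE$ and let $N\subset\GL_2(\F_p)$ be the image of $G_{\Q_p}$ acting on $E_0[p]$.

\subsection{Construction of the curve}

\begin{lem}\label{lem:sympl}
Let $e:E_0[p]\times E_0[p]\to\mu_p$ be a non-degenerate alternating pairing. Then there exist $E\in\EE$ and a $G_{\Q_p}$-isomorphism $E_0[p]\simeq E[p]$ carrying $e$ to the Weil pairing.
\end{lem}

\begin{proof}
The pairing $e$ is $a$ times the Weil pairing of $E_0$ for some $a\in\F_p^\times$. If $a$ is a square, a scalar automorphism of $E_0[p]$ will do. For the other class it suffices to find an isogeny $E_0\to E$ over $\Q_p$ whose degree is a prime $\ell$ with $(\frac{\ell}{p})=-1$. The module $E_0[\ell]$ is unramified and Frobenius has characteristic polynomial $t^2+p$ on it. So such an isogeny exists once $t^2+p$ has a root modulo $\ell$.

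If $p\equiv\pm3\bmod 8$, take $\ell=2$. If $p\equiv 1\bmod 8$, take $\ell\equiv 3\bmod 4$ with $(\frac{\ell}{p})=-1$; then $(\frac{-p}{\ell})=1$ by quadratic reciprocity.
\end{proof}

We shall apply the following form of Moret-Bailly's theorem twice.

\begin{thm}[{\cite[Th\'eor\`eme 1.3]{MB89}}]\label{thm:MB}
Let $Y$ be a smooth geometrically connected variety over a number field $K$. Let $P$ be a finite set of places of $K$, and for $v\in P$ let $\Omega_v\subset Y(K_v)$ be non-empty and open. Then there exist a finite extension $K'/K$, in which each $v\in P$ splits completely, and a point of $Y(K')$ which lies in $\Omega_v$ at every place above $v$, for all $v\in P$.
\end{thm}

\begin{prop}\label{prop:curve}
There exist a CM field $k$ with maximal real subfield $k^+$, an elliptic curve $E/k$ satisfying {\rm (SS)}, and a two-dimensional $\F_p$-representation $V$ of $G_{k^+}$ with image in $N$, such that $V|_{G_k}\simeq E[p]$ and every complex conjugation acts on $V$ by $-1$. The degree of $k$ can be taken arbitrarily large.
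\end{prop}

\begin{proof}
Choose an imaginary quadratic field $K$ in which $p$ splits. Let $\delta:G_\Q\to\F_p^\times$ be the product of its quadratic character and the mod $p$ cyclotomic character.

We first construct $V$. Let $Z$ be the $\F_p^\times$-torsor over $\Q$ defined by $\delta$. Embed $N$ into $\GL_m(\Q)$ for some $m$, and put
\[
Y=(\GL_m\times Z)/N,
\]
where $N$ acts on $\GL_m$ by translation and on $Z$ through $\det:N\to\F_p^\times$. The action is free and $\det$ is surjective, so $Y$ is smooth and geometrically connected.

For a field $M\supset\Q$, the fiber over a point of $Y(M)$ is an $N$-torsor with an equivariant map to $Z$. It gives a conjugacy class of homomorphisms $G_M\to N$ with determinant $\delta$. Conversely, the torsor defined by such a homomorphism has an equivariant map to $Z$, and it has one to $\GL_m$ by Hilbert's Theorem 90. So it comes from a point of $Y(M)$. When $M$ is a local field, the conjugacy class is a locally constant function on $Y(M)$.

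Let $\Omega_p\subset Y(\Q_p)$ be the set of points giving $E_0[p]$, and let $\Omega_\infty\subset Y(\R)$ be the set of points for which complex conjugation maps to $-1$. Both are non-empty, since $\delta$ is cyclotomic on $G_{\Q_p}$ and trivial on $G_\R$. Theorem \ref{thm:MB} yields a totally real field $k_0$, in which $p$ splits completely, and a representation $V$ of $G_{k_0}$ with image in $N$, with determinant $\delta$, and with these local restrictions.

We next construct $E$. Over $k_0K$ the determinant of $V$ is cyclotomic, so we can fix an equivariant non-degenerate alternating pairing $V\times V\to\mu_p$. Let $Y(V)$ be the fine moduli scheme over $k_0K$ of elliptic curves $E$ with a symplectic isomorphism $V\simeq E[p]$. It is a twist of the modular curve of full level $p$, and is smooth and geometrically connected. The same is then true of its Weil restriction $Y'$ to $k_0$.

At a real place of $k_0$, the points of $Y'$ are the complex points of $Y(V)$. At a place above $p$, they are pairs of points of $Y(V)$ over the two completions of $k_0K$, both equal to $\Q_p$. The pairs for which both curves lie in $\EE$ form an open set, and it is non-empty by Lemma \ref{lem:sympl}. Theorem \ref{thm:MB} now gives a totally real field $k^+\supset k_0$, in which $p$ splits completely, and a curve $E$ over $k=k^+K$ with the required properties.

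Finally, these properties persist when $k^+$ is replaced by a larger totally real field in which $p$ splits completely.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cyc}}

Take $k$, $E$ and $V$ as in Proposition \ref{prop:curve}. The degree $[k(E[p]):k]$ divides $\sharp N$, so it is prime to $p$. Put $g=[k^+:\Q]$. There are $g$ primes $u$ of $k^+$ above $p$, and each splits into two primes $v,\bar v$ of $k$. Let $a$ be the number of those $u$ for which $s_v=s_{\bar v}$.

Let $\Sigma$ be a finite set of places of $k^+$ containing those above $p$ and $\infty$ and those where $V$ ramifies. Let $k_n^+$ be the $n$-th layer of $k^+_\infty=(k^+)^{\cyc}$, and let $C_n\subset H^1(k_n^+,V)$ be the group of classes unramified outside $\Sigma$. Since complex conjugations have no fixed vectors in $V$, the global Euler characteristic formula \cite[(8.7.4)]{NSW} gives
\[
\dim C_n\geq 2gp^n.
\]
The restriction map $C_n\to H^1(k^{\cyc},E[p])$ is injective, because $E(k^{\cyc})[p]=0$.

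Each $u\mid p$ is totally ramified in $k^+_\infty$, with local field $\Q_p^{\cyc}$. The group $H^1(k^+_{\infty,u},V)$ is identified both with $H^1(k^{\cyc}_v,E[p])$ and with $H^1(k^{\cyc}_{\bar v},E[p])$. By Lemma \ref{lem:intrinsic}, the two identifications give the same subgroups $\LL^+$ and $\LL^-$. By Proposition \ref{prop:local}(1), the $\Gamma^{p^n}$-invariants of $H^1(k^+_{\infty,u},V)/\LL^\pm$ have dimension at most $p^n$. So the signed conditions at $v$ and $\bar v$ together impose at most $p^n$ linear conditions on $C_n$ if $s_v=s_{\bar v}$, and at most $2p^n$ otherwise.

Only finitely many finite places $w\nmid p$ of $k^+_\infty$ lie above $\Sigma$, and $H^1(k^+_{\infty,w},V)$ is finite for each of them. Triviality at these places thus imposes at most $c$ conditions, with $c$ independent of $n$. At a finite place outside $\Sigma$, an unramified class becomes trivial over $k^+_\infty$, since the local field is then the unramified $\Z_p$-extension. We conclude that
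\[
\dim \Sel^s(E/k^{\cyc})[p]^{\Gamma^{p^n}}\ \geq\ 2gp^n-ap^n-2(g-a)p^n-c\ =\ ap^n-c
\]
for all $n$. Hence $X^s(E/k^{\cyc})/p$ has rank at least $a$ over $\F_p[[\Gamma]]$. \qed


\section{Proof of main result (II)}\label{sec:3}

Until the last subsection, $E/k$ is as in Theorem \ref{thm:gen}, and there is no condition on $p$ modulo $8$. Put $W=E[p]$, with Weil pairing $\langle\ ,\ \rangle$. We fix a generator of $\mu_p$ and use it to identify $\mu_p$ with $\F_p$ as a $G_{k(\mu_p)}$-module.

For a finite extension $K/k$ in which $p$ splits completely, define
\[
S(K)=\{\,z\in H^1(K,W)\ :\ z_w\in H^1_f(K_w,W)\text{ for all finite }w\,\}.
\]
Here $H^1_f$ is the Kummer image of $E(K_w)/p$ if $w\mid p$, and the group of classes trivial on inertia if $w\nmid p$. The group $S(K)$ is finite. Each $H^1_f(K_w,W)$ is isotropic for the cup product. For $w\mid p$ this is part of Tate's local duality, and for $w\nmid p$ it holds because $\widehat\Z$ has cohomological dimension one.

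\subsection{Auxiliary primes}

Fix $g_0\in G_k$ acting on $W$ by $-1$. Each class in $S(k)$ is represented by a unique cocycle $x$ with $x(g_0)=0$, and we identify $S(k)$ with this space of cocycles.

For $x,y\in S(k)$, the class of $x\cup y$ in $H^2(k,\mu_p)$ is everywhere locally trivial, and hence zero. So we can choose continuous $1$-cochains $t_{x,y}$, depending bilinearly and symmetrically on $(x,y)$, with $dt_{x,y}=\frac12(x\cup y+y\cup x)$. The cochain $g\mapsto\langle x(g),y(g)\rangle$ has coboundary $y\cup x-x\cup y$. Therefore the cochains
\[
e_{x,y}(g)=t_{x,y}(g)-\tfrac12\langle x(g),y(g)\rangle
\]
satisfy
\begin{equation}\label{eq:e}
de_{x,y}=x\cup y .
\end{equation}

Fix a finite set $\Sigma$ of places of $k$, containing those above $p$ and $\infty$ and those of bad reduction, such that all the cochains $x$ and $e_{x,y}$ factor through the Galois group of the maximal extension unramified outside $\Sigma$. Put
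\[
G^0=\{\,g\in G_{k(\mu_p)}\ :\ x(g)=0\text{ for all }x\in S(k)\,\}.
\]
This is an open subgroup of $G_k$ containing $g_0$. For $g\in G^0$, the formula $e(g)(x,y)=e_{x,y}(g)$ defines a symmetric bilinear form $e(g)$ on $S(k)$. By \eqref{eq:e}, the map $g\mapsto e(g)$ is a homomorphism on $G^0$.

\begin{defn}
An \emph{auxiliary prime} is a prime $q\notin\Sigma$ of $k$, together with a decomposition group $D_q\subset G_k$ and a Frobenius element $\varphi_q\in D_q$, such that $\varphi_q$ lies in $G^0$ and acts on $W$ by $-1$. We put $\beta_q=e(\varphi_q)$.
\end{defn}

For such a prime we have $D_q\subset G^0$, and in particular $\mu_p\subset k_q$. Also $H^0(k_q,W)=0$, so $H^1(k_q,W)=0$ by local duality and the local Euler characteristic formula.

\begin{lem}\label{lem:cheb}
Let $U\subset H^1(k,\mu_p)$ and $U'\subset H^1(k,\F_p)$ be finite subspaces, with linear forms $\lambda$ and $\lambda'$ on them. Let $\beta$ be a symmetric bilinear form on $S(k)$. Then there are infinitely many auxiliary primes $q$, at which the classes in $U$ and $U'$ are unramified, such that
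\[
\beta_q=\beta,\qquad u(\varphi_q)=\lambda(u)\quad(u\in U),\qquad \xi(\varphi_q)=\lambda'(\xi)\quad(\xi\in U').
\]
\end{lem}

\begin{proof}
Put $M=k(W)$, which contains $\mu_p$. We claim that $H^1(M/k,A)=0$ for $A=W,\mu_p,\F_p$. This is clear if $p\nmid[M:k]$. Otherwise $p\geq5$, and the irreducible group $\Gal(M/k)$ contains $\SL_2(\F_p)$ by \cite[Proposition 15]{Ser72}. That subgroup is perfect and has index prime to $p$, which settles the cases $\mu_p$ and $\F_p$. For $W$ one uses the central element $-1$.

It follows that the evaluation map
\begin{equation}\label{eq:eval}
G_M\to\Hom(S(k),W)\times\Hom(U,\mu_p)\times\Hom(U',\F_p)
\end{equation}
is surjective. Indeed, its image is a $G_k$-submodule of a semisimple module, and $W,\mu_p,\F_p$ are absolutely irreducible and pairwise non-isomorphic. If the image were proper, it would be annihilated by a non-zero element of $S(k)$, $U$ or $U'$. That element would vanish on $G_M$, contradicting the claim.

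Let $g,h\in G_M$. The commutator $[g,h]$ lies in the kernel of \eqref{eq:eval}, and so in $G^0$. By \eqref{eq:e} we have $e_{x,y}(gh)=e_{x,y}(g)+e_{x,y}(h)-\langle x(g),y(h)\rangle$. Writing $gh=[g,h]hg$, we obtain
\[
e_{x,y}([g,h])=\langle x(h),y(g)\rangle-\langle x(g),y(h)\rangle .
\]
Take $w_1,w_2\in W$ with $\langle w_2,w_1\rangle=1$, and linear forms $l_1,l_2$ on $S(k)$. Since \eqref{eq:eval} is surjective, we can choose $g,h$ with $x(g)=l_1(x)w_1$ and $x(h)=l_2(x)w_2$ for all $x$. Then
\[
e([g,h])(x,y)=l_1(x)l_2(y)+l_2(x)l_1(y).
\]
As $p$ is odd, these forms generate the group of all symmetric forms.

Consequently, on $G^0\cap G_M$ the form $e$ and the values on $U$ and $U'$ can be prescribed independently. All three are homomorphisms on $G^0$, so the same is true on the coset $g_0(G^0\cap G_M)$. The conditions involve only a finite quotient of $G_k$, and Chebotarev's theorem finishes the proof.
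\end{proof}

Let $q$ be an auxiliary prime and $\xi\in H^1(k_q,\F_p)$. We define $\partial_q\xi\in\F_p$ by requiring that
\begin{equation}\label{eq:partial}
\inv_q(\xi\cup u)=\partial_q\xi\cdot u(\varphi_q)
\end{equation}
for all unramified $u\in H^1(k_q,\mu_p)$. By local duality, $\partial_q\xi\neq0$ if and only if $\xi$ is ramified. For a finite set $P\supset\Sigma$, we denote by $U_P$ the finite group of classes in $H^1(k,\mu_p)$ unramified outside $P$.

\begin{lem}\label{lem:char}
Let $r_1,\dots,r_m\notin P$ be distinct auxiliary primes such that $\sum_i u(\varphi_{r_i})=0$ for all $u\in U_P$. Then there exists $\xi\in H^1(k,\F_p)$ which is locally trivial at all places in $P$, is unramified outside $\{r_1,\dots,r_m\}$, and satisfies $\partial_{r_i}\xi=1$ for all $i$.
\end{lem}

\begin{proof}
Map the characters unramified outside $P\cup\{r_1,\dots,r_m\}$ to $\bigoplus_{v\in P}H^1(k_v,\F_p)\oplus\F_p^m$ by localization and by the maps $\partial_{r_i}$. By Poitou--Tate duality \cite[(8.6.10)]{NSW}, the image is the orthogonal complement of the image of $U_P$. By \eqref{eq:partial} and the hypothesis, it contains $(0;1,\dots,1)$.
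\end{proof}

\begin{defn}
A character $\xi\in H^1(k,\F_p)$ is \emph{admissible} if it is locally trivial at all places in $\Sigma$ and ramifies only at auxiliary primes. In that case we put
\[
B_\xi=\sum_q \partial_q\xi\cdot\beta_q,
\]
where $q$ runs over the ramified primes. This is a symmetric bilinear form on $S(k)$. The data $(D_q,\varphi_q)$ are kept fixed once a prime $q$ has been chosen.
\end{defn}

\subsection{The Selmer group in an extension of degree $p^2$}

\begin{prop}\label{prop:kill}
Let $\chi,\psi$ be linearly independent admissible characters such that $B_\chi=0$ and $B_\psi$ is non-degenerate. Let $F$ be the field cut out by $\chi$, let $L$ be the field cut out by $\chi$ and $\psi$, and let $\sigma$ generate $\Gal(L/F)$. Then
\[
(\sigma-1)^{(p+1)/2}S(L)=0 .
\]
\end{prop}

\begin{proof}
Put $\Delta=\Gal(L/k)$, and let $\fm$ be the augmentation ideal of $\F_p[\Delta]$. The main step is to show that
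\begin{equation}\label{eq:first}
(\sigma-1)\cdot S(L)[\fm^2]=0 .
\end{equation}

Let $C$ be the module of $\F_p$-valued functions on $\Delta$. By Shapiro's lemma, $H^1(L,W)=H^1(k,W\otimes C)$. We have $H^0(k,W\otimes A)=0$ for every finite $\F_p[\Delta]$-module $A$, so the functor $A\mapsto H^1(k,W\otimes A)$ is left exact. Hence
\[
H^1(L,W)[\fm^2]=H^1(k,W\otimes C[\fm^2]).
\]
The space $C[\fm^2]$ has the basis $1,\chi,\psi$. So an element of $S(L)[\fm^2]$ is represented by a cocycle
\[
z=z_0\otimes1+x_1\otimes\chi+x_2\otimes\psi,
\]
where $z_0,x_1,x_2$ are $W$-valued cochains. The cocycle condition says that $x_1,x_2$ are cocycles and that
\begin{equation}\label{eq:z0}
dz_0=-\chi\cup x_1-\psi\cup x_2 .
\end{equation}
Moreover, $(\sigma-1)z$ is a scalar multiple of $x_2\otimes1$.

Let $Q$ be the set of primes ramified in $L/k$. The places in $\Sigma$ split completely in $L$. So at each finite $v\in\Sigma$ the cochains $z_0,x_1,x_2$ restrict to cocycles whose classes lie in $H^1_f(k_v,W)$. At $v\notin\Sigma\cup Q$ the cocycle $z$ vanishes on inertia, and at $q\in Q$ we have $H^1(k_q,W)=0$. Thus the classes of $x_1$ and $x_2$ lie in $S(k)$. After changing $z$ by a coboundary, we may assume that $x_1$ and $x_2$ are the normalized cocycles.

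Take any $y\in S(k)$. By \eqref{eq:e} and \eqref{eq:z0}, the $\mu_p$-valued $2$-cochain
\[
b=z_0\cup y-\chi\cup e_{x_1,y}-\psi\cup e_{x_2,y}
\]
is a cocycle. We compute its local invariants at the finite places.
\begin{itemize}
\item At $v\in\Sigma$, both $\chi$ and $\psi$ vanish, so $b$ restricts to $z_0\cup y$. The invariant is zero by isotropy.
\item At $v\notin\Sigma\cup Q$, the restriction of $b$ is inflated from $\widehat\Z$. The invariant is zero.
\item At $q\in Q$, the cocycle $y$ vanishes on $D_q$, and $e_{x_i,y}$ restricts to an unramified homomorphism. By \eqref{eq:partial}, the invariant is $-\partial_q\chi\cdot\beta_q(x_1,y)-\partial_q\psi\cdot\beta_q(x_2,y)$.
\end{itemize}
The reciprocity law now gives $B_\chi(x_1,y)+B_\psi(x_2,y)=0$. Since $y$ is arbitrary, our hypotheses force $x_2=0$. This proves \eqref{eq:first}.

Put $Y=S(L)^\vee$, and choose $\tau$ so that $\sigma$ and $\tau$ generate $\Delta$. The dual form of \eqref{eq:first} is
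\[
(\sigma-1)Y\subset\fm^2Y=(\tau-1)^2Y+\fm(\sigma-1)Y .
\]
Applying Nakayama's lemma to the image of $(\sigma-1)Y$ in $Y/(\tau-1)^2Y$, we get $(\sigma-1)Y\subset(\tau-1)^2Y$. Therefore $(\sigma-1)^{(p+1)/2}Y\subset(\tau-1)^{p+1}Y=0$.
\end{proof}

\subsection{Embedding into a $\Z_p$-extension}

Let $\chi\neq 0$ be admissible, and let $Q$ be its set of ramified primes. We define $\TT(\chi)$ to be the space of those $\xi\in H^1(k,\F_p)$ which are unramified outside $p$ and $Q$, and whose restriction to $D_q$ is a multiple of $\chi|_{D_q}$ for each $q\in Q$. The dual Selmer group $\TT^*(\chi)$ consists of those $u\in H^1(k,\mu_p)$ which are trivial at the primes above $p$, are unramified outside $Q$, and satisfy $\inv_q(\chi\cup u)=0$ for $q\in Q$.

Put $r_2=[k:\Q]/2\geq1$. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
\begin{equation}\label{eq:GW}
\dim\TT(\chi)-\dim\TT^*(\chi)=r_2+1 .
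\end{equation}
Indeed, the global $H^0$ terms contribute $1$, each of the $2r_2$ primes above $p$ contributes $1$, each of the $r_2$ complex places contributes $-1$, and the other places contribute $0$.

\begin{lem}\label{lem:lift}
Suppose that $\TT^*(\chi)=0$, and let $F$ be the field cut out by $\chi$. Then, for every $\psi\in\TT(\chi)$, the character $\psi|_{G_F}$ lifts to a continuous homomorphism $G_F\to\Z_p$.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity in $\overline{\Q}_p$. Put $\OO=\Z_p[\zeta]$ and $\pi=\zeta-1$. Let $\OO(\chi)$ be $\OO$ with $g\in G_k$ acting by $\zeta^{\chi(g)}$, so that $\OO(\chi)/\pi=\F_p$. Let $A$ be the first cohomology group, with coefficients in $\OO(\chi)$, of the Galois group of the maximal extension of $k$ unramified outside $p$ and $Q$. Reduction modulo $\pi$ embeds $A/\pi A$ into $H^1(k,\F_p)$.

By the global Euler characteristic formula, $A$ has $\OO$-rank at least $r_2$. The cocycle
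\[
c(g)=(\zeta^{\chi(g)}-1)/\pi
\]
defines a class in $A$ which is killed by $\pi$ and which reduces to $\chi\neq0$. Hence $\dim A/\pi A\geq r_2+1$.

Let $q\in Q$. Since $\chi$ is ramified at $q$, the cohomology of $\OO(\chi)\otimes\Q_p$ over $k_q$ vanishes in degrees $0$ and $2$, and hence also in degree $1$. Thus
\[
H^1(k_q,\OO(\chi))\simeq H^0(k_q,\OO(\chi)\otimes\Q_p/\Z_p).
\]
This group has order $p$ and is generated by the class of $c$. So the reduction of any element of $A$ is a multiple of $\chi$ on $D_q$. In other words, $A/\pi A\subset\TT(\chi)$.

By \eqref{eq:GW} and the hypothesis, this inclusion is an equality. Therefore $\psi$ is the reduction of a cocycle with values in $\OO(\chi)$. On $G_F$ this cocycle is a homomorphism to $\OO$. We compose it with a $\Z_p$-linear map $\OO\to\Z_p$ lifting the reduction $\OO\to\F_p$.
\end{proof}

We can now meet all the requirements at once.

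\begin{prop}\label{prop:pair}
There exist linearly independent admissible characters $\chi,\psi$ such that
\[
B_\chi=0,\qquad B_\psi\text{ is non-degenerate},\qquad \psi\in\TT(\chi),\qquad \TT^*(\chi)=0 .
\]
\end{prop}

\begin{proof}
All primes below are supplied by Lemma \ref{lem:cheb}, and all characters by Lemma \ref{lem:char}. Fix a non-degenerate symmetric form $\beta$ on $S(k)$.

Choose an auxiliary prime $q$ with $\beta_q=\beta$ and with $u(\varphi_q)=0$ for $u\in U_\Sigma$. We obtain an admissible character $\psi$, ramified only at $q$, with $B_\psi=\beta$. It will not be changed again.

Next choose $q'\neq q$ with $\beta_{q'}=-\beta$, with $\psi(\varphi_{q'})=0$, and with $u(\varphi_{q'})=0$ for $u\in U_{\Sigma\cup\{q\}}$. We obtain an admissible character $\psi'$, ramified only at $q'$ and trivial on $D_q$, with $B_{\psi'}=-\beta$. Put $\chi=\psi+\psi'$. Then $B_\chi=0$. We also have $\psi\in\TT(\chi)$, because $\psi$ equals $\chi$ on $D_q$ and vanishes on $D_{q'}$.

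It remains to make $\TT^*(\chi)$ vanish. Suppose that $\chi$ is admissible, that its ramification set $Q$ contains $q$ and $q'$, that $B_\chi=0$ and $\psi\in\TT(\chi)$, and that $\TT^*(\chi)\neq0$. We shall replace $\chi$ by a character with the same properties, except that $\TT^*$ is strictly smaller.

By \eqref{eq:GW} we have $\dim\TT(\chi)\geq3$. Choose $\xi_1,\xi_2\in\TT(\chi)$ such that $\psi,\xi_1,\xi_2$ are linearly independent. Put $P=\Sigma\cup Q$, and choose a linear form $\lambda$ on $U_P$ which is non-zero on $\TT^*(\chi)$. Take distinct auxiliary primes $r,r'\notin P$ with $\beta_r=\beta_{r'}=0$ such that
\begin{gather*}
u(\varphi_r)=\lambda(u),\qquad u(\varphi_{r'})=-\lambda(u)\qquad(u\in U_P),\\
(\psi,\xi_1,\xi_2)(\varphi_r)=(0,1,0),\qquad(\psi,\xi_1,\xi_2)(\varphi_{r'})=(0,0,1).
\end{gather*}
There is a character $\eta$, locally trivial on $P$, which is ramified exactly at $r$ and $r'$. Put $\chi'=\chi+\eta$. Then $\chi'$ is admissible and $B_{\chi'}=0$. Moreover $\psi\in\TT(\chi')$, since $\chi'$ agrees with $\chi$ at the primes of $Q$ and $\psi$ vanishes on $D_r$ and $D_{r'}$.

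Let $u\in\TT^*(\chi')$. By the local conditions on $u$ and $\xi_1$, the invariants of $\xi_1\cup u$ vanish at all places other than $r$. So the invariant at $r$ vanishes too. As $\xi_1$ is unramified and non-zero at $r$, the class $u$ is unramified at $r$. Using $\xi_2$, we see in the same way that $u$ is unramified at $r'$. Hence $u\in\TT^*(\chi)$. Finally, the condition $\inv_r(\chi'\cup u)=0$ and \eqref{eq:partial} give $\lambda(u)=0$. Thus $\TT^*(\chi')\subsetneq\TT^*(\chi)$.

After finitely many steps we reach $\TT^*(\chi)=0$. The final $\chi$ is ramified at $q'$ while $\psi\neq 0$ is not, so the two characters are linearly independent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

Take $\chi,\psi$ as in Proposition \ref{prop:pair}, and let $k\subset F\subset L$ be as in Proposition \ref{prop:kill}. By Lemma \ref{lem:lift}, the field $L$ is the first layer of a $\Z_p$-extension $L_\infty/F$. The primes above $p$ split in $L/F$ and are totally ramified in $F^{\cyc}/F$, so $L_\infty\cap F^{\cyc}=F$. Put $F_\infty=L_\infty F^{\cyc}$. Let $\sigma$ and $\gamma$ be topological generators of $H$ and of $\Gal(F_\infty/L_\infty)$, respectively. They form a basis of $G\simeq\Z_p^2$, and $\Gal(F_\infty/L)$ is generated by $\gamma$ and $\sigma^p$.

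Fix a family $s$ of signs for $F$. Let $S_\infty\subset H^1(F_\infty,W)$ be the group of classes which are trivial on inertia at all finite $w\nmid p$ and lie in $\LL^{s_v}(F_{\infty,w})$ at all $w\mid v\mid p$. Since $E(F_\infty)[p]=0$, we have $H^1(F_\infty,W)^{\Gal(F_\infty/L)}=H^1(L,W)$. The extension $F_\infty/L$ is unramified outside $p$, and $p$ splits completely in $L$. So Lemma \ref{lem:control} shows that
\[
S_\infty^{\Gal(F_\infty/L)}\subset S(L).
\]

Put $Y=S_\infty^\vee/(\gamma-1)$. In characteristic $p$ we have $\sigma^p-1=(\sigma-1)^p$, so $Y/(\sigma-1)^pY$ is a quotient of the finite group $S(L)^\vee$. As $(p+1)/2\leq p-1$, Proposition \ref{prop:kill} gives
\[
(\sigma-1)^{p-1}Y=(\sigma-1)^pY .
\]
By Nakayama's lemma both sides are zero, and $Y$ is finite. Hence $S_\infty^\vee$ is finitely generated over $\F_p[[\gamma-1]]$, and in particular it is torsion over $\F_p[[G]]$.

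Now regard $\Sel^s(E/F_\infty)[p]$ as a subgroup of $H^1(F_\infty,W)$. Its elements are unramified outside $\Sigma$. Those which are trivial at all finite places $w\nmid p$ above $\Sigma$ belong to $S_\infty$. For such a place $w$, above a prime $v$ of $F$, the field $F_{\infty,w}$ is the unramified $\Z_p$-extension of $F_v$. So $H^1(F_{\infty,w},W)$ is finite and the decomposition group $G_w\subset G$ is infinite. It follows that the dual of the local term at $v$, namely
\[
\F_p[[G]]\otimes_{\F_p[[G_w]]}H^1(F_{\infty,w},W)^\vee,
\]
is torsion over $\F_p[[G]]$. Therefore $X^s(E/F_\infty)/p$ is torsion over $\F_p[[G]]$. By Nakayama's lemma, the localization of $X^s(E/F_\infty)$ at the prime ideal $(p)$ is zero. This means that the module is torsion with $\mu$-invariant zero. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Take $E/k$ as in Theorem \ref{thm:cyc}. It satisfies the hypotheses of Theorem \ref{thm:gen}, which provides $F$ and $F_\infty$ and gives assertion (2). The module $X^\pm(E/F^{\cyc})$ surjects onto $X^\pm(E/k^{\cyc})$, whose reduction modulo $p$ is infinite. This gives (1). Assertion (3) then follows from Proposition \ref{prop:criterion}. \qed

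\begin{cor}
Suppose $p\not\equiv7\bmod 8$. For every $d\geq2$, the signed $\fM_H(G)$-conjecture fails for both $X^+$ and $X^-$ over some $\Z_p^d$-extension.
\end{cor}

\begin{proof}
In the proof above, take $[k:\Q]\geq 2d$. Then $F_\infty$ is contained in a $\Z_p^d$-extension $F'_\infty$ of $F$. The module $X^\pm(E/F'_\infty)$ surjects onto $X^\pm(E/F_\infty)$, and the same is true after dividing by the $p$-power torsion submodules. So the conjecture for $F'_\infty$ would imply the conjecture for $F_\infty$.
\end{proof}

The same reasoning shows that, for a fixed curve, the conjecture is at least as strong as the vanishing of the cyclotomic $\mu$-invariant.

\begin{cor}
Let $E/k$ be as in Theorem \ref{thm:gen}, and fix $s$. Suppose that the signed $\fM_H(G)$-conjecture holds for $E$ and $s$ over all $\Z_p^2$-extensions $F_\infty\supset F^{\cyc}$ of all cyclic extensions $F/k$ of degree $p$ in which $p$ splits completely. Then $X^s(E/k^{\cyc})$ is finitely generated over $\Z_p$.
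\end{cor}

\begin{proof}
Combine Theorem \ref{thm:gen} with Proposition \ref{prop:criterion} and the surjection $X^s(E/F^{\cyc})\to X^s(E/k^{\cyc})$.
\end{proof}


\section{Examples of small degree in the case $p=3$}\label{sec:4}

Theorem \ref{thm:MB} gives no bound on the degree of the field. For $p=3$ we can do without it.

\begin{thm}
Let $p=3$. There exist an imaginary quadratic field $k$ and an elliptic curve $E/k$ satisfying {\rm (SS)} such that neither $X^+(E/k^{\cyc})$ nor $X^-(E/k^{\cyc})$ is finitely generated over $\Z_3$. For this curve, Theorem \ref{thm:main} holds with a field $F$ of degree $6$.
\end{thm}

\begin{proof}
It suffices to prove the first assertion of Proposition \ref{prop:curve} with $k^+=\Q$.

We have $N\simeq\F_9^\times\rtimes\Gal(\F_9/\F_3)$, and $G_{\Q_3}$ maps to the second factor by the unramified quadratic character. This is the restriction of the character $\varepsilon$ of $\Q(\sqrt2)$. Let $A$ be $\F_9^\times$, on which $G_\Q$ acts through $\varepsilon$ by the Frobenius automorphism. Homomorphisms to $N$ lifting $\varepsilon$ are the same as $1$-cocycles with values in $A$. We claim that
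\[
H^1(\Q,A)\to H^1(\Q_3,A)\oplus H^1(\R,A)
\]
is surjective. By Poitou--Tate duality, we must show that a class in $H^1(\Q,\Hom(A,\mu_8))$ which is locally trivial outside $\{3,\infty\}$ is trivial at these two places as well. The coefficient module is split by $\Q(\mu_8)$. By Chebotarev's theorem, the class is inflated from $\Gal(\Q(\mu_8)/\Q)$ and is trivial on all cyclic subgroups. The decomposition groups at $3$ and $\infty$ are cyclic, which proves the claim.

We thus obtain a representation $V$ of $G_\Q$, with image in $N$, which restricts to $E_0[3]$ at $3$ and on which complex conjugation acts by $-1$. The product of $\det V$ and the mod $3$ cyclotomic character is an odd quadratic character which is trivial on $G_{\Q_3}$. Let $k$ be the corresponding imaginary quadratic field. Then $3$ splits in $k$, and $\det V$ is cyclotomic on $G_k$.

Form the curve $Y(V)$ over $k$ as in the proof of Proposition \ref{prop:curve}. Its compactification has genus zero, and its Hodge bundle has degree one. So the compactification is isomorphic to $\mathbb{P}^1_k$. By Lemma \ref{lem:sympl} and weak approximation, $Y(V)$ has a $k$-point whose elliptic curve lies in $\EE$ at both primes above $3$.
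\end{proof}


\end{document}
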